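# Reconstruction of Minor-Free Graphs of Large Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelly and Ulam conjectured that every graph with at least three vertices is determined by its vertex-deleted subgraphs. The conjecture is open even for planar graphs. We prove it, in every proper minor-closed class, for all $n$-vertex graphs of treewidth at least $C\log^2 n$, with no assumption on connectivity or degrees. If the treewidth is at least $C\ell^3\log^2 n$, then the induced subgraphs on $n-\ell$ vertices already suffice. Both results follow from a theorem about arbitrary graphs containing a flat wall. Graphs of smaller treewidth are not covered.

**Keywords.** reconstruction conjecture, planar graphs, graph minors, treewidth, flat walls, 3-connected reduction

## 1. Introduction

A basic question about any structure is how much of it can be read off from its proper parts. For a graph $G$, the parts are the *cards* $G-v$, each known only up to isomorphism, and their multiset is the *deck*. For instance, if all cards are paths, then $G$ is a cycle. In general the difficulty is that the cards come with no instructions for overlaying them.

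### 1.1. The Reconstruction Problem

A graph on $n$ vertices is *$\ell$-reconstructible* if it is determined up to isomorphism by the multiset of its induced subgraphs on $n-\ell$ vertices. For $\ell=1$ it is called *reconstructible*. The Reconstruction Conjecture says that all graphs with $n\ge3$ are reconstructible [4, 14]. Kelly also suggested that, for each $\ell$, all large graphs are $\ell$-reconstructible; see [15]. Our main result is the following.

**Theorem 1.1.** *For every $h$ there is a constant $C$ such that every $K_h$-minor-free graph with $n\ge 3$ vertices and treewidth at least $C\ell^3\log^2n$ is $\ell$-reconstructible.*

The treewidth of planar graphs ranges up to $\Theta(\sqrt n)$. The theorem settles the conjecture for this whole range except its bottom $O(\log^2 n)$, and likewise in every proper minor-closed class. It does not settle the conjecture for all planar graphs.

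### 1.2. Related Results

**Planar Graphs.** Trees [14], outerplanar graphs [8] and maximal planar graphs [7] are reconstructible. Bilinski, Kwon and Yu [3] proved that the deck determines planarity, and they reconstructed certain 5-connected planar graphs. The planar case is recorded as open in [10].

**Structural Methods.** Heinrich, Kiyomi, Otachi and Schweitzer [12] reconstructed interval graphs, and pointed out how hard it has been to apply structure theory to the problem. We know of no earlier result deriving reconstructibility from large treewidth.

**Counting Arguments.** Lovász [16], Müller [19] and Nash-Williams [20] showed by inclusion–exclusion that a counterexample to edge reconstruction admits very many partial self-embeddings; see also [1]. Lemma 2.1 is a vertex version of their argument.

### 1.3. Three Properties

We prove a more general statement. Fix integers $a\ge0$ and $\delta\ge1$, and consider the following properties of a graph $G$ with $n\ge3$ vertices. The terms are defined in Section 2.

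- **(P1)** For some set $A$ of at most $a$ vertices, $G-A$ contains a flat wall $W_0$.
- **(P2)** Every subgraph of the flat part has at most $\delta$ times as many edges as vertices.
- **(P3)** The order of $W_0$ is at least $C\ell^3\log^2n$.

**Theorem 1.2.** *For all $a$ and $\delta$ there is a constant $C$ such that every graph satisfying (P1) to (P3) is $\ell$-reconstructible.*

Outside the flat part, $G$ is arbitrary.

### 1.4. The Method

Our starting point is the approach of Fiala, Klavík, Kratochvíl and Nedela [6] to regular covers. They reduce the parts of a planar graph lying behind 1-cuts and 2-cuts. The remaining graph is rigid: an automorphism is determined by the image of one angle. So there are only polynomially many candidates, however large the original group is.

We apply this idea to embeddings of $G-X$, for small sets $X$. If $G$ is not reconstructible, then each $X$ has an embedding that fails to restore many vertices of $X$. We reduce 1-cuts, 2-cuts and also 3-cuts, which turns the flat wall into a rigid plane patch. There the image of one angle determines an embedding almost everywhere, and hence reveals a large part of $X$. But there are more sets $X$ than images of an angle.

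The reduction of 3-cuts is close to Grohe's quasi-4-connected components [11]. We recognize faces by Tutte's criterion [26]. Lemma 4.4 is a local relative of the uniqueness theorems of Mohar [18] and of Seymour and Thomas [25] for embeddings of large face-width.

**Outline.** Section 2 contains the definitions and the counting lemma. Section 3 describes the reduction. Theorem 1.2 is proved in Section 4, and Theorem 1.1 in Section 5. Section 6 lists open problems.

## 2. Definitions and Preliminaries

Graphs are finite and simple, and logarithms are binary. For a vertex set $L$, let $N(L)$ be the set of vertices outside $L$ with a neighbour in $L$. The function $|N(\cdot)|$ is submodular.

### 2.1. Walls

A *wall of order $w$* is a subdivision of the elementary hexagonal $w$-wall. It has $w$ disjoint horizontal paths, the *rows*, and $w$ disjoint vertical paths, the *columns*. Every row meets every column.

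The bounded faces are the *bricks*. Brick $(i,k)$ lies between rows $i,i+1$ and columns $k,k+1$. The *distance* of two bricks is the maximum-norm distance of their indices. Horizontally or vertically consecutive bricks share an edge, and bricks at distance at least 2 are disjoint. The *ring of radius $r$* around a brick $p$ is the cycle bounding the union of the bricks within distance $r$ of $p$. Different rings around $p$ are disjoint.

**Flat Walls.** Let $W_0$ be a flat wall in a graph $\Gamma$, in the sense of [13, 23]. We use only the following consequences. We have $V(\Gamma)=Y\cup B$, with no edge between $Y\setminus B$ and $B\setminus Y$, such that:

- $W_0$ lies in $\Gamma[B]$, the *flat part*. The set $Y\cap B$ lies on the outer cycle of $W_0$ and meets every row.
- $\Gamma[B]$ is a union of subgraphs called *flaps*. Each flap has at most three *nodes*, which include all its vertices lying in $Y$ or in another flap. Its remaining vertices form its *interior*.
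- The following graph $\Gamma^\flat$ is planar. Take the nodes and add a *centre* for each flap. Make the centre and the nodes of each flap pairwise adjacent. Identify all nodes in $Y$ into one vertex $\omega$.

### 2.2. Counting Embeddings

Suppose that $G$ and $H$ are non-isomorphic $n$-vertex graphs with the same multiset of induced subgraphs on $n-\ell\ge2$ vertices. By Kelly's lemma [14], every graph with at most $n-\ell$ vertices has equally many induced embeddings into $G$ and into $H$. In particular, $G$ and $H$ have equally many edges.

Let $X\subseteq V(G)$. Suppose that each $v\in X$ has a *zone* $U_v\subseteq V(G)$ containing $v$ and a neighbour of $v$. Suppose also that the zones are pairwise disjoint, with no edges between them.

Let $G[v\to N]$ be obtained from $G$ by replacing the neighbourhood of $v$ with $N$. We call $N$ *harmless for $v$* if it meets $U_v$ and some isomorphism from $G[v\to N]$ to $G$ fixes every vertex outside $U_v$. The true neighbourhood of $v$ is harmless. A harmless set lies in $U_v\cup N(U_v)$, so it avoids the other zones. Hence no set is harmless for two vertices.

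Replacing the neighbourhoods of all $v\in X$ by harmless sets gives a graph isomorphic to $G$: apply the corresponding isomorphisms simultaneously, each on its own zone.

An *embedding for $X$* is an isomorphism $\varphi$ from $G-X$ onto an induced subgraph of some $R\in\{G,H\}$. The $|X|$ vertices of $R$ outside the image are *missing*. A missing vertex $y$ *repairs* $v$ if $\varphi^{-1}(N_R(y))$ is harmless for $v$.

**Lemma 2.1.** *If $|X|=j\ell$, then there is an embedding for $X$ under which at least $j/2$ vertices of $X$ are repaired by no missing vertex.*

*Proof.* Let $\mu_v(\varphi)$ be the number of missing vertices repairing $v$. Split $X$ into sets $X_1,\dots,X_j$ of size $\ell$, and put $M_i=\prod_{v\in X_i}\mu_v$. For $J\subseteq\{1,\dots,j\}$, let
$$s_R(J)=\sum_{\varphi:\,G-X\to R}\ \prod_{i\in J}M_i(\varphi).$$
This counts the induced embeddings into $R$ of all graphs of the following form: add the vertices of $\bigcup_{i\in J}X_i$ to $G-X$, give each a harmless neighbourhood, and put arbitrary edges among them.

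If $J$ is a proper subset, these graphs have at most $n-\ell$ vertices, so $s_G(J)=s_H(J)$. If $J$ is the full set, each of them is isomorphic to $G$ or has more edges than $G$. In that case $s_G(J)>0=s_H(J)$.

Therefore the sum $\sum_\varphi\prod_{i=1}^j(M_i(\varphi)-1)$ is different for $R=G$ and $R=H$. So some $\varphi$ has $M_i(\varphi)\ne1$ for all $i$, and at least $j$ vertices have $\mu_v\neq1$. Since $\sum_v\mu_v\le|X|$, there are at least as many vertices with $\mu_v=0$ as with $\mu_v\ge2$. ∎

## 3. Lobes, Reduction and Lifting

In this section, we reduce a graph along its cuts of size at most three. We then show that a flat wall gives a plane patch in the reduced graph, and we describe the faces of this patch.

### 3.1. The Reduced Graph

A *frame* in a graph $\Gamma$ consists of at least seven disjoint connected sets, called rows, and at least seven disjoint connected sets, called columns, such that every row meets every column. A large wall is an example.

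A *lobe* is a nonempty set $L$ with $|N(L)|\le3$ that contains no row. It is *thin* if $|N(L)|\le2$. For any set $L$ with $|N(L)|\le 3$, the rows and columns avoiding $N(L)$ are either all inside $L$ or all disjoint from $L$. This gives three facts.

- **(F1)** A lobe meets at most three rows and at most three columns.
- **(F2)** If a union of two lobes has at most three neighbours, then it is a lobe. Indeed, it meets at most six rows, so it contains no column.
- **(F3)** Let $T$ contain one vertex from each of seven rows. A nonempty set $L$ with $|N(L)|\le3$ is a lobe if and only if $|L\cap T|\le3$.

The *core* $S$ is the set of vertices lying in no thin lobe.

**Lemma 3.1.**

*(a) Every component of $\Gamma-S$ is a thin lobe.*

*(b) A core vertex lying in a lobe lies in a unique maximal lobe $L$. The set $N(L)$ consists of three core vertices, and every component of $\Gamma[L]$ meeting $S$ is adjacent to all three.*

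*(c) For such $L$, no two vertices of $N(L)$ lie in a common lobe. If one of them lies in a lobe, then only one component of $\Gamma[L]$ meets $S$.*

*Proof.* (a) Let $L$ be a maximal connected thin lobe. Suppose that $z\in N(L)$ lies in a connected thin lobe $L'$. By maximality $L\not\subseteq L'$, so the connected set $L\cup\{z\}$ contains a vertex of $N(L')$, which belongs to $L$. Then $|N(L\cup L')|\le1+1$, contradicting maximality. Hence $N(L)\subseteq S$, and $L$ is a component of $\Gamma-S$. Every vertex outside $S$ lies in such an $L$.

(b) If two lobes share a core vertex, their intersection has at least three neighbours. By submodularity and (F2), their union is a lobe. This proves uniqueness.

A component $M$ of $\Gamma[L]$ meeting $S$ is not thin, so $N(M)=N(L)$ has three vertices. Suppose that one of them lies in a component $K$ of $\Gamma-S$. Then $M$ contains a vertex of $N(K)$, so $|N(L\cup K)|\le2+1$. This contradicts maximality.

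(c) Suppose that $N(L)$ meets a maximal lobe $L'$. Then every component $M$ as above contains a vertex of $N(L')$. If two vertices of $N(L)$ lay in $L'$, we would get $|N(L\cup L')|\le1+2$, contradicting maximality. By symmetry, only one vertex of $N(L')$ lies in $L$, so there is only one $M$. ∎

**Classes.** We partition $S$ into *classes*. A *lobe class* is a nonempty set $q=L_q\cap S$, where $L_q$ is a maximal lobe; we write $\partial q=N(L_q)$. Every other core vertex forms a *plain class* by itself.

Two core vertices are *linked* if they are joined by a path with no inner vertex in $S$. The *reduced graph* $Q$ has the classes as vertices, two classes being adjacent when they contain linked vertices. The core vertices outside a lobe class $q$ that are linked to $q$ are exactly those of $\partial q$. They lie in three different classes, so $q$ has degree three.

The core vertices of a path in $\Gamma$ *project* to a walk in $Q$. All core vertices lie in the component of $\Gamma$ containing the frame, so $Q$ is connected.

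**Lifting.** Let $F$ be a connected subgraph of $Q$ with at least two vertices. Its *lift* is the union of its classes and of those components of $\Gamma-S$ that have a neighbour and have all their neighbours in these classes. The lift is connected, by Lemma 3.1(b). Disjoint subgraphs have disjoint lifts.

### 3.2. A Plane Patch

Now let $W_0$ be a flat wall of large order $w$ in $\Gamma$, and use it as the frame.

**Lemma 3.2.** *The graph $Q$ has a subgraph $\Delta$, drawn in a closed disc, with the following properties.*

*(a) $\Delta$ contains a wall $W$ of order $\Omega(w)$ whose outer cycle bounds the disc.*

*(b) Every edge of $Q$ at a vertex inside the open disc belongs to $\Delta$.*

*(c) The classes of $\Delta$, and the components of $\Gamma-S$ adjacent to them, avoid $Y$.*

*Proof.* The interior of a flap has at most three neighbours and contains no row. So it is empty or a lobe, and its core vertices lie in one class. Let $W_1$ be the central subwall of order $\lfloor w/2\rfloor$. Fix ten concentric rings of $W_0$ that surround $W_1$ and avoid both $W_1$ and the outer cycle.

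*Step 1: each of these rings $\gamma$ separates $W_1$ from $Y$.* Otherwise a path in $\Gamma[B]-\gamma$ joins the component of $W_0-\gamma$ containing $W_1$ to the component containing the outer cycle. Split $\gamma$ into three arcs, each adjacent to both components and meeting at least four rows or four columns. The two components, the path and the three arcs give a $K_5$ minor in $\Gamma[B]$.

By (F1), each of the five branch sets contains a node. The nodes of a flap are pairwise adjacent in $\Gamma^\flat$, so the nodes of the branch sets give a $K_5$ minor in $\Gamma^\flat$. This contradicts planarity.

Call a class *outer* if it, or a component of $\Gamma-S$ adjacent to it, meets $Y$. Call it *inner* otherwise. Every vertex of an outer class is joined to $Y$ by a path which, apart from at most three vertices, lies in one lobe. By (F1), this path meets at most nine of the ten rings. Hence every class meeting $W_1$ is inner.

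*Step 2: the graph $Q_\omega$, obtained from $Q$ by identifying all outer classes into one vertex $\omega$, is planar.* Define a partial map $f$ from $\Gamma$ to $\Gamma^\flat$. It sends $Y$ to $\omega$, every other node to itself, and every core vertex in the interior of a flap to the centre of that flap. Along a path, consecutive vertices on which $f$ is defined have equal or adjacent images. Two vertices have the same image only if both lie in $Y$ or both lie in one class.

For each lobe class $q$, keep only the core vertices of one component of $\Gamma[L_q]$, choosing a component that meets $Y$ if $q$ is outer. By Lemma 3.1(b) and (c), no adjacency of $Q$ is lost. Define branch sets as follows.

- For an inner class, take its kept vertices and the components of $\Gamma-S$ attached only to them.
- For $\omega$, take $Y$, the kept vertices of the outer classes, and the components adjacent to these and to no inner class.

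The images of these sets under $f$ are disjoint and connected. Each edge of $Q_\omega$ is realized by an edge of $\Gamma$ or by a path through its own unused component of $\Gamma-S$. Thus $Q_\omega$ is a minor of $\Gamma^\flat$.

*Step 3: finding the wall.* A vertex of $W_1$ of degree three in $W_0$ starts three otherwise disjoint paths, each meeting four rows or four columns. By (F1), it is a core vertex. So each row of $W_1$ meets each column of $W_1$ in a core vertex.

For each $i$, project the union of the $i$-th row and the $i$-th column of $W_1$. We get $\lfloor w/2\rfloor$ pairwise intersecting connected sets of inner classes, and each class lies in at most six of them. These sets form a bramble, so $Q_\omega-\omega$ has treewidth $\Omega(w)$ [24]. A planar graph of treewidth $k$ contains a wall of order $\Omega(k)$ [22].

Draw $Q_\omega$ on the sphere. Pass to a subwall $W$ of about half the order such that the disc formed by its bricks avoids $\omega$. Let $\Delta$ be the part of the drawing in this disc. ∎

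From now on, the frame of $\Gamma$ consists of the lifts of the rows and columns of $W$. This does not change the lobes. An old lobe meets at most one class, so it contains no lifted row. Conversely, suppose that $|N(L)|\le3$ and $L$ contains an old row. Then the complement of $L\cup N(L)$ is empty or an old lobe, so every lifted row avoiding $N(L)$ lies in $L$.

**Locations.** The *location* of a class of $\Delta$ is a brick of $W$ whose closure contains it, chosen arbitrarily. A core vertex gets the location of its class. The vertices of a component of $\Gamma-S$ adjacent to a class of $\Delta$ get the location of one such class. Distances below always refer to locations.

Away from the boundary of $W$, classes on a common face are at distance at most 2, and so are adjacent vertices of $\Gamma$. A path of $\Gamma$ whose projection starts inside a ring and leaves it meets a class on that ring.

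### 3.3. Faces

**Lemma 3.3.** *Let $\Sigma\subseteq V(Q)$ be a nonempty set with at most two neighbours that contains no row of $W$. Then $\Sigma$ is a single vertex of degree two, and its neighbours are non-adjacent.*

*Proof.* We may take $\Sigma$ maximal. A lobe class $q\in N(\Sigma)$ then has only one neighbour in $\Sigma$, since otherwise we could add $q$, by (F2) applied in $Q$. For such $q$, let $z_q$ be the unique vertex of $\partial q$ in a class of $\Sigma$. For a plain class $q\in N(\Sigma)$, let $z_q$ be its vertex.

Take the vertices in the classes of $\Sigma$ other than the $z_q$, together with the components of $\Gamma-S$ adjacent to them. All neighbours of this set are among the $z_q$. If it were nonempty, it would be a thin lobe containing a core vertex. So every vertex in a class of $\Sigma$ equals $z_q$ for some lobe class $q$.

Let $z=z_q$ be such a vertex. It is linked to at least two core vertices outside $q$, since otherwise we could add $z$ and its adjacent components to $L_q$. If $\Sigma$ had a second vertex $z_{q'}$, then $z$ would not be linked to $q'$, and only $z_{q'}$ would be available. Hence $\Sigma$ consists of the single class $\{z\}$, and its second neighbour $q'$ is a lobe class.

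If $q$ and $q'$ were adjacent, then $L_q$, $L_{q'}$, $z$ and the components adjacent to $z$ would together form a thin lobe. This is impossible. ∎

A cycle is *peripheral* if it is induced and its deletion leaves a connected graph.

**Lemma 3.4.** *Every face of $\Delta$ whose boundary avoids the outer cycle is bounded by a peripheral cycle of $Q$.*

*Proof.* By Lemma 3.3, no single vertex cuts anything off from the outer cycle. So $\Delta$ is 2-connected, and the face is bounded by a cycle $F$. One bridge of $F$ in $Q$ contains the outer cycle. Any other bridge lies in $\Delta$. By planarity, it attaches only to a segment of $F$ between two consecutive attachments $x,y$ of the first bridge.

Suppose that such a bridge exists. Take the inner vertices of the segment and the inner vertices of all bridges, other than the first, attached only to it. They form a nonempty set with neighbours $x$ and $y$. By Lemma 3.3, this set is a single vertex of degree two, and $xy$ is not an edge. That vertex must lie on the segment, so the bridge is a chord $xy$, a contradiction. ∎

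We identify faces with their boundary cycles.

## 4. Proof of the General Theorem

In this section, we prove Theorem 1.2. Suppose that $G$ satisfies (P1) to (P3) and that $H$ is as in Section 2.2. We apply Section 3 to $\Gamma=G-A$.

### 4.1. Blocks and Holes

Put
$$\rho=100\lceil\log n\rceil+1000,\qquad d=4\delta+a,\qquad \kappa=4d+2.$$
Let $j$ be the least multiple of four exceeding both $704\kappa\ell$ and $1+(a+11)\log n$, and put
$$m=j\ell,\qquad s=200\kappa\ell\rho.$$
Then $(m+2)s=O(\ell^3\log^2n)$. For large $C$ we may therefore assume that $W$ has exactly $(m+2)s\times(m+2)s$ bricks. Also $n-\ell\geq2$.

Removing a margin of width $s$ leaves the *board*. We cut the board into $m\times m$ *blocks* of $s\times s$ bricks, and fix a central brick in each. A *strip* is a horizontal sequence of $m$ blocks together with its continuation into the margins. A *line* is a horizontal or vertical sequence of bricks crossing the board.

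**Lemma 4.1.** *Within distance $\rho$ of the centre of each block there is a vertex $v$ with $\deg_G v\le d$ that is not the only neighbour of any connected lobe.*

*Proof.* Let $B_i$ be the ball of radius $i$, in the graph metric of $\Gamma$, around a core vertex on the central brick. For $i\le\lceil\log n\rceil+1$ it lies in the flat part. If all vertices of $B_i$ have degree at least $4\delta$ in $\Gamma$, then (P2) gives $|B_{i+1}|\ge2|B_i|$. So some vertex of $B_{\lceil\log n\rceil}$ has smaller degree.

If this vertex is the only neighbour of a connected lobe, choose inside that lobe a minimal connected lobe $L$ with one neighbour. By minimality, no vertex of $L$ is the only neighbour of a connected lobe. By (P2), some vertex of $L$ has degree at most $2\delta+1$ in $\Gamma$.

In both cases the vertex found is within distance $2\lceil\log n\rceil+3$ of the centre. It has at most $a$ neighbours in $A$. ∎

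Fix such a vertex $v$ in each block. Its zone $U_v$ consists of the vertices located within distance $2s/5$ of the centre of the block. A *selection* $X$ contains one of these vertices from each strip, and its members are called *holes*. There are $m^m$ selections, and each satisfies the assumptions of Section 2.2.

Let $\varphi$ be an embedding for $X$ into $R$. A vertex of $\Gamma$ is *dirty* if it is a hole, is adjacent to a hole, or has an image adjacent to a missing vertex. Since $R$ and $G$ have equally many edges, at most $dm$ edges of $R$ are incident with missing vertices. So there are at most $(2d+1)m=\kappa m/2$ dirty vertices. A brick of the board is *clean* if no dirty vertex is located within distance $\rho$ of it.

### 4.2. Embeddings and the Reduction

Let $\Gamma'=R-\varphi(A)$. The images of the rows and columns containing no hole form a frame in $\Gamma'$. Let $Q'$ be the corresponding reduced graph.

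Fix once and for all a set $T$ with one vertex from each of seven rows in the margin. These rows never contain a hole. By (F3), the graph $Q'$ depends only on $R$ and on the restriction of $\varphi$ to $A\cup T$.

**Lemma 4.2.** *Let $p$ be a clean brick and let $q$ be a class within distance $\rho-100$ of $p$. Then $\varphi(q)$ is a class of $\Gamma'$ of the same kind, and $\varphi$ maps the neighbours of $q$ in $Q$ bijectively onto those of $\varphi(q)$ in $Q'$. If $q$ is a lobe class, then $\varphi(\partial q)=\partial\varphi(q)$.*

*Proof.* At a vertex that is not dirty, $\varphi$ maps the neighbourhood in $\Gamma$ onto the neighbourhood in $\Gamma'$. Let $u$ be within distance $\rho-25$ of $p$.

A connected lobe of $\Gamma$ containing $u$ meets at most one class, so it stays within distance 4 of $u$. Its image is a connected lobe of $\Gamma'$, and the neighbourhoods correspond.

Conversely, let $L'$ be a connected lobe of $\Gamma'$ containing $\varphi(u)$. We claim that it consists of images of vertices within distance 20 of $u$. Otherwise a path in $L'$ pulls back to a path from $u$ crossing the rings of radii 4, 6, 8 and 10 around the location of $u$. The images of the lifts of these rings are four disjoint connected sets meeting $L'$. One of them avoids $N(L')$, and so lies in $L'$.

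That ring meets at least ten consecutive rows. At most one of these contains a hole, since distinct holes are far apart vertically. This contradicts (F1). So $L'$ pulls back to a connected lobe of $\Gamma$.

All notions in the statement are determined by connected lobes:

- A vertex is in the core if and only if no connected thin lobe contains it.
- Links are edges or pass through connected thin lobes.
- Two distinct core vertices are in one class if and only if they lie in connected lobes with equal neighbourhoods.
- $\partial q$ is the neighbourhood of the largest connected lobe containing a given vertex of $q$.

For $q$ and its neighbours, these descriptions involve only lobes meeting the region treated above. ∎

**Lemma 4.3.** *Let $p$ be a clean brick. Every face of $\Delta$ within distance $\rho-200$ of $p$ is mapped to a peripheral cycle of $Q'$. Conversely, every peripheral cycle of $Q'$ consisting of images of classes within this distance is the image of a face.*

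*Proof.* Let $F$ be such a face. By Lemmas 3.4 and 4.2, $\varphi(F)$ is induced. Every neighbour of $F$ is joined in $Q-F$ to the ring of radius 3 around the brick containing $F$, by a path staying inside that ring. So all neighbours of $\varphi(F)$ lie in one component of $Q'-\varphi(F)$. As $Q'$ is connected, $\varphi(F)$ is peripheral.

Conversely, a peripheral cycle as in the statement pulls back to an induced cycle of $\Delta$. If this cycle had vertices inside it, their images would be separated from the rest of $Q'$. Hence it is a face. ∎

### 4.3. Comparing Two Embeddings

The graph $Q'$ need not be planar, so an edge may lie in many peripheral cycles. We show that two embeddings nevertheless use the same two.

**Lemma 4.4.** *Let $\varphi_1,\varphi_2$ be embeddings for two selections into the same graph $R$, agreeing on $A\cup T$. Let $e$ be an edge of $\Delta$ in the closure of a brick $p$ that is clean for both, and suppose that $\varphi_1(e)=\varphi_2(e)$. Then the two faces at $e$ have the same pair of images under $\varphi_1$ and $\varphi_2$.*

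*Proof.* Put $\rho_0=\rho-200$. An *$i$-face* is the image under $\varphi_i$ of a face within distance $\rho_0$ of $p$. If $x=\varphi_i(q)$ for a class $q$ within this distance, let $d_i(x)$ be the distance of $q$ from $p$. The *depth* of $x$ is $\max(d_1(x),d_2(x))$, when both are defined. We call $x$ *interior* if its depth is at most $\rho_0-10$.

The value $d_i$ changes by at most 2 along an edge and within an $i$-face. A 1-face or 2-face is *bad* if it is not both. We use two observations.

1. An edge at an interior vertex lies in exactly two 1-faces and exactly two 2-faces. So it lies in a bad 1-face if and only if it lies in a bad 2-face.
2. A bad 2-face through an interior vertex $x$ contains a path from $x$ along which $d_1$ rises above $\rho_0-10$. Otherwise it would be a 1-face, by Lemma 4.3. The same holds with 1 and 2 exchanged.

For each multiple $k$ of ten, consider the subgraph of $Q'$ induced by the interior vertices with $k-2\le d_2\le k+3$. A *witness* is a vertex of this subgraph that lies on a bad face and has $d_2\in\{k,k+1\}$. An *island* is a component of this subgraph containing a witness. All islands, over all $k$, are pairwise disjoint.

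Form a bipartite graph $\mathcal B$ on the islands and the bad 1-faces containing an interior vertex. Join an island to a face if they share a vertex. In the drawing transported by $\varphi_1$, the islands are disjoint connected subgraphs and the 1-faces are faces. So $\mathcal B$ is planar. It has at most $3n$ vertices.

The *rank* of an island is the least depth of its witnesses. The rank of a face is the least depth of its interior vertices. We claim that a vertex of $\mathcal B$ of rank $r\le\rho_0-110$ has at least eight neighbours of rank at most $r+100$.

For an island, follow a bad 2-face from a witness of depth $r$ until $d_1$ reaches $r+40$. The path stays in the island. For each $i=1,\dots,8$, it contains a vertex with $d_1\in\{r+5i,r+5i+1\}$. By the first observation, these vertices lie on bad 1-faces. The faces are distinct, because their values of $d_1$ differ by more than 2.

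For a bad 1-face, follow it from a vertex of depth $r$ until $d_2$ reaches $r+90$. The path contains witnesses for eight different values of $k$, and these lie in eight different islands. This proves the claim.

Let $b(r)$ be the number of vertices of $\mathcal B$ of rank at most $r$. The vertices of rank at most $r+100$ span at least $4b(r)$ edges. They span at most $2b(r+100)$ edges, as $\mathcal B$ is bipartite and planar. Hence $b(r+100)\ge2b(r)$.

If a face at $\varphi_1(e)$ were bad, then $b(2)\ge1$. Doubling $\lceil\log n\rceil+2$ times would give at least $4n$ vertices in $\mathcal B$, a contradiction. ∎

**Labels.** For each horizontal line, fix a face $F$ in its first brick and an edge $q_1q_2$ of $F$. Fix also a vertex $q_3$ of $F$ that is not on the other face at this edge. It exists because the two faces are distinct induced cycles.

A dirty vertex spoils at most $3\rho$ lines in each direction, and $3\rho\kappa m<ms$. So every embedding $\varphi$ has a horizontal line consisting of clean bricks. Choose one and call it the *anchor*. The *label* of $\varphi$ records:

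- the graph $R$;
- the restriction of $\varphi$ to $A\cup T$;
- the anchor;
- the classes $\varphi(q_1),\varphi(q_2),\varphi(q_3)$ for this line.

There are at most $2n^{a+11}$ labels.

Consider embeddings $\varphi_1,\varphi_2$ for selections $X_1,X_2$, with the same label. A strip is *light* if at most $4\kappa\ell$ vertices located in it are dirty for $\varphi_1$ or for $\varphi_2$. There are at most $\kappa m$ such dirty vertices in total, so fewer than $j/4$ strips are not light.

**Lemma 4.5.** *Let $v\in X_1$ lie in a light strip. If no vertex located in the block of $v$ is dirty for $\varphi_2$, then some missing vertex of $\varphi_1$ repairs $v$.*

*Proof.* Call a brick *good* if it is clean for both embeddings.

*Step 1: agreement spreads.* By Lemma 4.4 and the choice of $q_3$, the embeddings agree on every class of the face $F$ of the anchor. Suppose that they agree on a face in a good brick, and let $F'$ share an edge with it. By Lemma 4.4, $\varphi_1(F')=\varphi_2(F')$. Both ends of the shared edge have equal images, so the embeddings agree on every class of $F'$.

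The faces in one brick are connected through shared edges. Hence the embeddings agree on all faces in every brick that can be reached from the anchor through consecutive good bricks.

*Step 2: agreement around $v$.* Let $p$ be the centre of the block of $v$. The anchor is good, and some vertical line is good because $3\rho\kappa m<ms$. The strip is light and $3\rho\cdot4\kappa\ell<s/12$. So there are:

- a good horizontal line passing at distance less than $s/4$ from $p$;
- an integer $r\in[s/4,s/3]$ such that all bricks at distances $r,\dots,r+30$ from $p$ are good.

The two good lines connect this annulus to the anchor. Thus the embeddings agree on all its faces.

*Step 3: a fixed separator.* Let $\gamma'$ and $\gamma$ be the rings around $p$ of radii $r+5$ and $r+20$. Let $Z$ consist of the vertices of the plain classes on $\gamma$, together with the sets $\partial q$ for the lobe classes $q$ on $\gamma$.

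The embeddings agree on the classes of $\gamma$ and on their neighbours. The three vertices of $\partial q$ lie in different classes. So, by Lemma 4.2, $\varphi_1$ and $\varphi_2$ agree on every vertex of $Z$.

Let $I$ be the component of $\Gamma-Z$ containing $v$. A path from $v$ that reaches distance $r+30$ from $p$ meets a class on $\gamma'$ and a class on $\gamma$, and hence meets $Z$. Thus $I\subseteq U_v$.

By Lemma 4.1, each neighbour of $v$ in $\Gamma$ is joined in $\Gamma-v$ to the rows in the margin. Such a path meets the lift of $\gamma'$ before it meets $Z$. This lift is connected and avoids $Z\cup\{v\}$. Therefore $I-v$ is connected and contains the lift of $\gamma'$.

*Step 4: the repair.* No vertex of $I$ is dirty for $\varphi_2$, so $J=\varphi_2(I)$ is a component of $\Gamma'-\varphi_2(Z)$. The set $\varphi_1(I-v)$ is connected and avoids $\varphi_1(Z)=\varphi_2(Z)$. It meets $J$, since the embeddings agree on the classes of $\gamma'$. So it lies in $J$, and
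$$J=\varphi_1(I-v)\cup\{y\}$$
for a single further vertex $y$.

As $J$ is connected, $y$ has a neighbour in $\varphi_1(I-v)$. All neighbours of $I-v$ in $\Gamma$ lie in $Z\cup\{v\}$. So $y$ is not in the image of $\varphi_1$; that is, $y$ is missing.

Put $N=\varphi_1^{-1}(N_R(y))$. Then $N\subseteq(I-v)\cup Z\cup A$, and $N$ meets $U_v$. Define $\sigma$ to be $\varphi_2^{-1}\varphi_1$ on $I-v$ and the identity outside $I$, and put $\sigma(v)=\varphi_2^{-1}(y)$. The embeddings agree on $Z\cup A$, which contains all neighbours of $I$ in both $G$ and $G[v\to N]$. Hence $\sigma$ is an isomorphism from $G[v\to N]$ to $G$. So $N$ is harmless for $v$. ∎

### 4.4. The Final Count

*Proof of Theorem 1.2.* For every selection, choose an embedding given by Lemma 2.1. We bound the number of selections whose embeddings have a given label. Fix one such embedding $\varphi_2$.

Let $\varphi_1$, for the selection $X_1$, have the same label. At least $j/2$ holes of $X_1$ are not repaired, and at least $j/4$ of these lie in light strips. By Lemma 4.5, each of the latter lies in a block containing a vertex dirty for $\varphi_2$. A light strip has at most $4\kappa\ell$ such blocks.

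So $X_1$ is specified by choosing $j/4$ strips, one of at most $4\kappa\ell$ blocks in each of them, and an arbitrary block in each other strip. The number of possibilities is at most
$$\binom{m}{j/4}(4\kappa\ell)^{j/4}\,m^{m-j/4}\le(44\kappa\ell^2)^{j/4}\,m^{m-j/4}.$$
There are $m^m$ selections and at most $2n^{a+11}$ labels. Since $m=j\ell$ and $j>704\kappa\ell$, we obtain
$$2^j\le\Big(\frac{j}{44\kappa\ell}\Big)^{j/4}\le2n^{a+11}.$$
This contradicts $j>1+(a+11)\log n$. Therefore $H$ does not exist. ∎

## 5. Applying the Theorem to Minor-Free Graphs

In this section, we verify (P1) to (P3) for minor-free graphs. For each $h$ there are constants $\delta,c_1,c_2,a$ such that the following hold for every $K_h$-minor-free graph $G$ and every $w\geq 3$.

1. The graph $G$ has at most $\delta|V(G)|$ edges (Mader [17]).
2. If $G$ has treewidth at least $c_1w$, then it contains a wall of order $w$ (Demaine and Hajiaghayi [5]).
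3. If $G$ contains a wall of order $c_2w$, then $G-A$ contains a flat wall of order $w$ for some set $A$ of at most $a$ vertices. This is the Flat Wall Theorem of Robertson and Seymour [21], with the linear bound of Kawarabayashi, Thomas and Wollan [13].

*Proof of Theorem 1.1.* Let $C_0$ be the constant of Theorem 1.2 for these $a$ and $\delta$, and put $w=\lceil C_0\ell^3\log^2n\rceil$. If the treewidth is at least $c_1c_2w$, then the second and third statements give (P1) and (P3). The first, applied to subgraphs, gives (P2). ∎

**Corollary 5.1.** *In a fixed proper minor-closed class, every counterexample to the Reconstruction Conjecture has treewidth $O(\log^2n)$. Moreover, for fixed $\varepsilon>0$, all large graphs of the class with treewidth at least $n^\varepsilon$ are $\lfloor n^{\varepsilon/4}\rfloor$-reconstructible.*

A reconstructible graph with at least four edges and no isolated vertices is edge-reconstructible [9]. So the same treewidth bound holds for counterexamples to the Edge Reconstruction Conjecture without isolated vertices.

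## 6. Concluding Remarks

**The Treewidth Bound.** One factor $\log n$ comes from the number of holes needed to exceed the number of labels. The other is the radius in Lemmas 4.1 and 4.4. For general graphs, a constant radius should not be expected in Lemma 4.4, in view of Archdeacon's graphs with two different embeddings of arbitrarily large face-width [2]. Our proof does not use the excluded minor at that point, so there is room for improvement.

**Problem 6.1.** Is there, for every $h$, a constant $k$ such that all $K_h$-minor-free graphs of treewidth at least $k$ are reconstructible?

**Small Treewidth.** Our argument needs enough room for the agreement of two embeddings to pass around their dirty vertices. In a graph of small treewidth, a few dirty vertices can block every route. The following is what remains of the conjecture for minor-closed classes.

**Problem 6.2.** Are all $K_h$-minor-free graphs with $n\ge3$ vertices and treewidth $O(\log^2n)$ reconstructible?
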